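\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ide}{\mathsf{Id}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\locmod}{\mathsf{Rep}^{\mathsf{loc}}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\FPdim}{\mathsf{FPdim}}
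\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\hyp}{\operatorname{hyp}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ch}{\operatorname{ch}}

\title{Sylow Algebras and Fusion Systems\\ of Modular Tensor Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop a Sylow theory for modular tensor categories that need not be semisimple. In a finite ribbon category, all maximal rigid Frobenius algebras have equivalent categories of local modules. We call this category the Sylow core. In characteristic $p$, whenever the Sylow core is an equivariantization of a fusion category by a $p$-group $P$, we construct a saturated fusion system on $P$ which is an invariant of the original braided category. Its stable elements form the cohomology ring of that category, and its hyperfocal subgroup determines the unipotent objects. For $\cZ(\Vect_G^\omega)$ we recover the Sylow subgroup and the fusion system of $G$. The center of the Haagerup category in characteristic $3$ is a non-integral example.
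\end{abstract}

\section{Introduction}

\subsection{Motivation}

Passing to local modules is one of the basic operations on modular categories. In conformal field theory it describes extensions of the chiral algebra. If $A$ is a rigid Frobenius algebra in a modular category $\cC$, then $\locmod_\cC(A)$ is modular again, whether or not $\cC$ is semisimple \cite{KO,LW}. The operation can be repeated until no algebra is left. This raises two questions. Does the end result depend on the choices made? And what structure on the end result remembers the category one started from?

For fusion categories in characteristic zero, the first question is settled in \cite{DMNO}: the end result is the unique completely anisotropic category in the Witt class of $\cC$. Non-semisimple Witt theory has since been developed using all exact commutative algebras, including those of dimension zero \cite{DeS,OU,SY}. It does not answer the question for rigid Frobenius algebras, as the Dijkgraaf--Witten (DW) categories $\cZ(\Vect_G^\omega)$ show.

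Hannah, Laugwitz and Ros Camacho \cite{HLR}, extending \cite{DS}, classified the rigid Frobenius algebras in DW categories in every characteristic. In characteristic $p$, it follows from their list that $\cZ(\Vect_P)$ has no non-trivial rigid Frobenius algebra if $P$ is a $p$-group. All these categories are Witt trivial, so the Witt class does not distinguish them. It also follows that $\cZ(\Vect_G^\omega)$ can be reduced to $\cZ(\Vect_P)$, with $P$ a Sylow $p$-subgroup of $G$. For DW categories, the first question is thus a form of Sylow's theorem. The second is the subject of $p$-local group theory, whose modern language is that of saturated fusion systems \cite{AKO,BLO,Pui}.

In this paper we show that neither Sylow's theorem nor the fusion system requires an ambient group. Both can be obtained from the \'etale algebras of a braided tensor category.

\subsection{Statements of results}

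Let $\Bbbk$ be an algebraically closed field. A rigid Frobenius algebra which is not a proper subalgebra of another one is called a \emph{Sylow algebra}. Our first result holds in every characteristic.

\begin{Theorem*}[see Theorem~\ref{thm:sylow}]
Any two Sylow algebras in a finite ribbon category have ribbon equivalent categories of local modules. This category, the \emph{Sylow core}, is a complete invariant for the equivalence relation generated by passing to local modules over rigid Frobenius algebras.
\end{Theorem*}

Now let $\Bbbk$ have characteristic $p>0$. A \emph{defect pair} $(L,P)$ in a braided finite tensor category consists of a projective connected \'etale algebra $L$ and a $p$-group $P$ of automorphisms of $L$ such that $\one$ is a direct summand of $L^P$. The model is the algebra of functions on a finite group, with a Sylow subgroup acting by translations. A finite ribbon category has a defect pair with group $P$ if and only if its Sylow core is a $P$-equivariantization of a fusion category (Theorem~\ref{thm:core}). The following is our main result.

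\begin{Theorem*}[see Theorems~\ref{thm:saturated}, \ref{thm:unique}, \ref{thm:stable} and \ref{thm:hyperfocal}]
Let $\cC$ be a braided finite tensor category with a defect pair $(L,P)$. There is a fusion system $\cF$ on $P$ with the following properties.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $\cF$ is saturated.
\item[$(b)$] Up to isomorphism, $(P,\cF)$ depends only on the braided category $\cC$.
\item[$(c)$] $\Ext^\bullet_\cC(\one,\one)$ is isomorphic to the algebra of $\cF$-stable elements in $H^\bullet(P,\Bbbk)$.
\item[$(d)$] The objects of $\cC$ all of whose composition factors are $\one$ form a category braided equivalent to $\Rep(P/\hyp(\cF))$, where $\hyp(\cF)$ is the hyperfocal subgroup.
\end{enumerate}
\end{Theorem*}

Part (a) makes the theory of saturated fusion systems available for these categories. For instance, Alperin's fusion theorem applies, and $\cC$ has a $p$-complete classifying space. Part (c) proves the finite generation conjecture of \cite{EO} for $\cC$ and computes the Krull dimension of its cohomology (Corollary~\ref{cor:fg}). Part (d) yields an analogue of Frobenius' normal $p$-complement theorem (Corollary~\ref{cor:frobenius}).

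Besides DW categories, the theorem applies to all gaugings of semisimple modular categories by finite groups. It also applies to the center of every spherical fusion category that contains a $p$-group of invertible objects of non-zero index (Proposition~\ref{prop:centers}). It does not apply to every modular category, since some have no projective connected \'etale algebra \cite{YWZ}. We do not know whether an exotic fusion system can arise from a defect pair.

The first theorem rests on the comparison of left and right centers in \cite{FFRS}. What we add is the choice of a suitable block of a tensor product of two Sylow algebras, and a proof that its centers are special. The convolution product we use appears for semisimple categories in, e.g., \cite{BD}. Our proof of saturation is modelled on the theorem that a fusion system with a characteristic biset is saturated \cite{RS}; see also \cite{BG}. Our biset need not be characteristic, and cardinalities have to be replaced by weights in $\Bbbk$. The proofs of (c) and (d) adapt ideas of Cartan--Eilenberg \cite{CE} and Tate \cite{Tat}.

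Section~\ref{sec:background} states the facts on algebras and local modules that we need. Section~\ref{sec:results} contains the proofs and ends with examples. Appendix~\ref{appendix} collects the definitions concerning fusion systems.

\section{Background}\label{sec:background}

\subsection{\'Etale algebras}

Throughout, $\cC$ is a braided finite tensor category over $\Bbbk$ with braiding $c$, see \cite{EGNO}. We suppress associators. Projective and injective objects of $\cC$ coincide and form a tensor ideal.

An algebra $(A,m,u)$ is \emph{connected} if $\Hom(\one,A)=\Bbbk u$. It is \emph{separable} if $m$ has a bimodule section, and \emph{\'etale} if it is separable and commutative. We write $\Rep_\cC(A)$ for its category of right modules. The algebra is \emph{exact} if $X\otimes V$ is a projective module for all projective $X\in\cC$ and all modules $V$. In that case the category of $A$-bimodules is rigid \cite{EO}.

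\begin{Theorem}[{\cite[Theorem~7.1]{CSZ}}]\label{thm:CSZ}
For an algebra $A$ in a finite tensor category, the following are equivalent: $A$ is exact; $A$ has no non-zero nilpotent ideal; $A$ is a finite product of simple algebras.
\end{Theorem}

If $A$ is separable, every module $V$ is a summand of the free module $V\otimes A$. Hence separable algebras are exact. In particular, a connected \'etale algebra $L$ is simple, and so it is a simple $L$-module. The same observation shows that
\begin{equation}\label{eq:proj}
\text{$L$ is projective in $\cC$}\quad\Longleftrightarrow\quad \text{$\Rep_\cC(L)$ is semisimple.}
\end{equation}
Indeed, an $L$-module is projective if and only if it is projective in $\cC$. If $L$ is projective, then so is every $V\otimes L$, and hence every module.

Let $G$ be a finite group. We say that $\cC$ is a \emph{$G$-equivariantization of a fusion category} if it contains $\Rep(G)$ as a braided tensor subcategory and the modules in $\cC$ over the regular algebra $\Fun(G)$ form a semisimple category. By \eqref{eq:proj}, the last condition means that $\Fun(G)$ is projective in $\cC$.

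\subsection{Local modules}

In this subsection and the next, $\cC$ is a ribbon category with twist $\theta$. A \emph{rigid Frobenius algebra} is a connected \'etale algebra $A$ with $\theta_A=\ide$ and $\dim A\neq0$. A module $V$ is \emph{local} if its action is unchanged by composition with $c_{A,V}c_{V,A}$. We use the following facts from \cite{KO}, \cite[Sections~3 and~4]{FFRS} and \cite[Section~4]{LW}.

\begin{Proposition}\label{prop:local}
Let $A$ be a rigid Frobenius algebra in $\cC$.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] The local modules form a finite ribbon category $\locmod_\cC(A)$. As an abelian category, it is a direct summand of $\Rep_\cC(A)$.
\item[$(b)$] We have $\FPdim(A)\le\FPdim(\cC)$. If $\cC$ is modular, then $\locmod_\cC(A)$ is modular of Frobenius--Perron dimension $\FPdim(\cC)/\FPdim(A)^2$.
\item[$(c)$] Connected \'etale $($respectively, rigid Frobenius$)$ algebras in $\locmod_\cC(A)$ are the same as connected \'etale $($respectively, rigid Frobenius$)$ algebras in $\cC$ that contain $A$. Their local modules in the two categories agree.
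\end{enumerate}
\end{Proposition}

\subsection{Left and right centers}

A Frobenius algebra $(M,m,u,\Delta,\varepsilon)$ is \emph{special} if $m\Delta$ and $\varepsilon u$ are non-zero multiples of identities. It is \emph{symmetric} if the two isomorphisms $M\to M^*$ induced by $\varepsilon m$ agree, and then $\dim M=\varepsilon m\Delta u$. A commutative Frobenius algebra is symmetric if and only if its twist is trivial. Tensor products of symmetric special Frobenius algebras are again symmetric and special. See \cite[Section~2]{FFRS} and \cite{FRS}.

The \emph{left center} of $M$ is the largest subobject $K$ with $mc_{K,M}=m$ on $K\otimes M$. The \emph{right center} is the largest subobject $K$ with $mc_{M,K}=m$ on $M\otimes K$. The next result holds over any field and does not require semisimplicity.

\begin{Theorem}[{\cite[Proposition~2.37 and Theorem~5.20]{FFRS}}]\label{thm:FFRS}
Let $M$ be a symmetric special Frobenius algebra in $\cC$. Its left and right centers are commutative symmetric Frobenius algebras, with counit the restriction of $\varepsilon$. If both are special, then their categories of local modules are equivalent as ribbon categories.
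\end{Theorem}

\section{Results}\label{sec:results}

\subsection{Convolution of \'etale algebras}

In this subsection, $\Bbbk$ is arbitrary and $\cC$ need not be ribbon.

\begin{Lemma}\label{lem:frob}
A connected \'etale algebra $L$ has a unique Frobenius structure $(\Delta,\varepsilon)$ with $m\Delta=\ide$. Moreover, $\Hom(L,\one)=\Bbbk\varepsilon$.
\end{Lemma}

\begin{proof}
A bimodule map $\Delta\colon L\to L\otimes L$ is determined by $\Delta u$, and $\Delta u$ corresponds to a module map $L^*\to L$. Both modules are simple. Hence the bimodule section $\Delta$ of $m$ is unique, and the corresponding map $L^*\to L$ is an isomorphism. This makes $L$ a Frobenius algebra with coproduct $\Delta$. The last claim holds because $L$ is self-dual and connected.
\end{proof}

We always use this structure and put $q=\Delta u$. By uniqueness, algebra automorphisms preserve $\Delta$, $\varepsilon$ and $q$. Let $L'$ be a second connected \'etale algebra, with structure maps marked by primes. For $f,g\in\Hom(L',L)$, set
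\[
f*g=m(f\otimes g)\Delta',\qquad \Phi(f)=(f\otimes\ide)q'\in\Hom(\one,L\otimes L').
\]
Define the \emph{transpose} $f^\vee\in\Hom(L,L')$ and the \emph{weight} $w(f)\in\Bbbk$ by
\[
\Phi(f)=(\ide\otimes f^\vee)q,\qquad \varepsilon f=w(f)\varepsilon'.
\]
The weight is multiplicative under composition and equals $1$ on automorphisms. Applying $\varepsilon\otimes\ide$ to $\Phi(f)$ gives
\begin{equation}\label{eq:weight}
f^\vee u=w(f)u'.
\end{equation}

We give $L\otimes L'$ the product $(m\otimes m')(\ide\otimes c_{L',L}\otimes\ide)$. This algebra is separable. Since $L$ and $L'$ are commutative, $L$ lies in its right center and $L'$ in its left center.

\begin{Proposition}\label{prop:conv}
Let $L$, $L'$ be connected \'etale algebras.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $\Phi$ is an algebra isomorphism $(\Hom(L',L),*)\to\Hom(\one,L\otimes L')$. The target is a product of copies of $\Bbbk$, and its elements are central in $L\otimes L'$. Thus the set $\Omega(L,L')$ of primitive $*$-idempotents is a basis of $\Hom(L',L)$, with sum $u\varepsilon'$.
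\item[$(b)$] Transposition reverses composition and gives a bijection $\Omega(L,L')\to\Omega(L',L)$.
\item[$(c)$] Composition with automorphisms of $L$ or $L'$ permutes $\Omega(L,L')$. Every automorphism $g$ of $L$ lies in $\Omega(L,L)$, and $g^\vee=g^{-1}$.
\item[$(d)$] If $L'$ is projective, then $w(e)\neq0$ for all $e\in\Omega(L,L')$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) The map $\Phi$ is bijective because $q'$ is non-degenerate. The Frobenius identity gives
\[
\Phi(f*g)=(m\otimes m')(\ide\otimes\Phi(g)\otimes\ide)\Phi(f).
\]
This differs from the product $\Phi(f)\Phi(g)$ by one crossing of two $L'$-strands, which $m'$ absorbs. Also $\Phi(u\varepsilon')=u\otimes u'$.

By naturality of the braiding, a morphism $\one\to L\otimes L'$ commutes with both centers. These generate $L\otimes L'$, so the morphism is central. If it is nilpotent, it generates a nilpotent ideal and vanishes by Theorem~\ref{thm:CSZ}. So $\Hom(\one,L\otimes L')$ is commutative and reduced.

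(b) Transposition is the duality functor for the self-dualities $q$ and $q'$. It exchanges products and coproducts, whence $(f*g)^\vee=g^\vee*f^\vee$.

(c) Composition with an automorphism preserves $*$. For $f\in\End(L)$, the map $\ide*f$ is a left module endomorphism of $L$, hence a scalar. As $\ide*\ide=\ide$, the identity is a primitive idempotent, and therefore so is $g$. Finally, $(g\otimes g)q=q$ gives $g^\vee=g^{-1}$.

(d) The morphism $\Phi(e)$ extends to a non-zero right module map $L'\to L\otimes L'$. This map is injective, and by \eqref{eq:proj} it has a module retraction. The retraction has the form $m'(h\otimes\ide)$ for some $h\colon L\to L'$. Thus
\[
u'=m'(h\otimes e^\vee)q=(h*e^\vee)u.
\]
Since $h*e^\vee$ is a multiple of $e^\vee$, we get $e^\vee u\neq0$. Now use \eqref{eq:weight}.
\end{proof}

By (c), the automorphisms of $L$ are linearly independent. In particular, $\Aut(L)$ is finite.

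\begin{Lemma}\label{lem:galois}
Let $L$ be a connected \'etale algebra, $P\le\Aut(L)$, and $N=\sum_{g\in P}g$.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] The algebra $L^P$ is connected \'etale, and $N\colon L\to L^P$ is an epimorphism.
\item[$(b)$] Suppose that $P$ is a $p$-group, where $p=\operatorname{char}\Bbbk$. Then $\Hom(X,L)$ is a free $\Bbbk P$-module for every projective $X$. Moreover, $\Hom(L^P,\one)$ is spanned by a morphism $s$ with $sN=\varepsilon$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For $g,h\in P$ and $f\in\End(L)$, we have
\begin{equation}\label{eq:equivariant}
(g\otimes h)\Phi(f)=\Phi\big(gfh^{-1}\big).
\end{equation}
So $\Phi(N)$ factors through $L^P\otimes L^P$. Each $\Phi(g)=(g\otimes\ide)q$ intertwines left and right multiplication by $L^P$. Moreover, $m\Phi(N)=\sum_g(g*\ide)u=u$. Hence $L^P$ is separable, and so it is simple. The image of $N$ is a non-zero ideal of $L^P$, which proves (a).

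(b) Let $V=\Hom(X,L)$. By (a), $V^P=NV$. Write $V$ as the sum of a free module and a module $V'$ without free summands. Then $NV'=0$, so $(V')^P=0$ and $V'=0$.

On a free module, $N$ induces an isomorphism from coinvariants to invariants. As this holds for all projective $X$, it identifies $L^P$ with the coinvariants of $L$. Therefore $\Hom(L^P,\one)\cong\Hom(L,\one)^P=\Bbbk\varepsilon$.
\end{proof}

\subsection{The Sylow theorem}

In this subsection, $\cC$ is a finite ribbon category and $\Bbbk$ is arbitrary.

\begin{Lemma}\label{lem:center}
The left and right centers of a connected symmetric special Frobenius algebra $M$ are rigid Frobenius algebras.
\end{Lemma}

\begin{proof}
Normalize $M$ so that $m\Delta=\ide$, and let $K$ be one of the centers. By Theorem~\ref{thm:FFRS}, $K$ is a connected commutative symmetric Frobenius algebra with counit $\varepsilon|_K$. Let $q_K$ be its copairing, and write $mq_K=\beta u$. It suffices to show that $\beta\neq0$, since then $K$ is separable and $\dim K=\beta\varepsilon u\neq0$.

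If $J$ is a nilpotent ideal of $K$, then $JM$ is a nilpotent ideal of $M$, so $J=0$. By Theorem~\ref{thm:CSZ}, $K$ is exact. Hence $M$ has duals as a $K$-bimodule.

The remaining identities involve no braiding, so we write them with elements. Define $E\colon M\to K$ by $\varepsilon(kE(x))=\varepsilon(kx)$. It is a $K$-bimodule map because $K$ and $M$ are symmetric. The counit of $K$ identifies the dual of the right $K$-module $M$ with $M^*$. Under this identification, the pairing $Em\colon M\otimes_KM\to K$ induces the Frobenius isomorphism $M\to M^*$. So $Em$ is an evaluation map of $K$-bimodules.

Let $x_i\otimes_K x_i'$ denote the corresponding coevaluation, restricted to $\one$. Then $x_iE(x_i'y)=y$. Write $q_K=k_1\otimes k_2$. The rule $x\otimes_Ky\mapsto xk_1\otimes k_2y$ defines a morphism $M\otimes_KM\to M\otimes M$, and
\[
x_ik_1\,\varepsilon(k_2x_i'y)=x_ik_1\,\varepsilon\big(k_2E(x_i'y)\big)=x_iE(x_i'y)=y.
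\]
Thus $x_ik_1\otimes k_2x_i'$ is the copairing $\Delta u$ of $M$. Applying $m$ gives $u=\beta\, x_ix_i'$, so $\beta\neq0$.
\end{proof}

\begin{Theorem}\label{thm:sylow}
Let $\cC$ be a finite ribbon category.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] Every rigid Frobenius algebra is contained in a Sylow algebra.
\item[$(b)$] If $A$, $B$ are Sylow algebras, then $\locmod_\cC(A)\simeq\locmod_\cC(B)$ as ribbon categories. If $\cC$ is modular, then also $\FPdim(A)=\FPdim(B)$.
\item[$(c)$] Call the category in $(b)$ the \emph{Sylow core} of $\cC$. Let $\sim$ be the equivalence relation generated by ribbon equivalences and by $\cC\sim\locmod_\cC(A)$ for rigid Frobenius algebras $A$. Then $\cC\sim\cD$ if and only if their Sylow cores are ribbon equivalent.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) The lengths of rigid Frobenius algebras are bounded by Proposition~\ref{prop:local}\,(b).

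(b) The algebra $A\otimes B$ is symmetric Frobenius with $m\Delta=\ide$. By Proposition~\ref{prop:conv}\,(a), the central idempotents $\Phi(e)$, for $e\in\Omega(A,B)$, decompose it into connected algebras. Now
\[
\sum_e(\varepsilon_A\otimes\varepsilon_B)\Phi(e)=\dim A\cdot\dim B\neq0.
\]
So one of the factors $M$ satisfies $\varepsilon_Mu_M\neq0$. It is a connected symmetric special Frobenius algebra.

As $A$ and $B$ are simple, they embed into the right and the left center of $M$, respectively. These centers are rigid Frobenius algebras by Lemma~\ref{lem:center}. By maximality, they equal $A$ and $B$. Theorem~\ref{thm:FFRS} gives the equivalence, and Proposition~\ref{prop:local}\,(b) gives the equality of dimensions.

(c) By Proposition~\ref{prop:local}\,(c), a Sylow algebra of $\locmod_\cC(A)$ is a Sylow algebra of $\cC$ with the same local modules. So the Sylow core is invariant under $\sim$. Conversely, every category is related by $\sim$ to its Sylow core.
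\end{proof}

\subsection{The fusion system of a defect pair}

From now on, $\Bbbk$ has characteristic $p>0$. No ribbon structure is needed until Theorem~\ref{thm:core}.

\begin{Definition}
A \emph{defect pair} $(L,P)$ in $\cC$ consists of a connected \'etale algebra $L$ which is projective in $\cC$, and a $p$-subgroup $P\le\Aut(L)$, such that the unit $\one\to L^P$ is a split monomorphism.
\end{Definition}

\begin{Lemma}\label{lem:index}
Let $L$, $L'$ be projective connected \'etale algebras, and let $P\le\Aut(L)$ be a $p$-group. Then $P$ acts freely on $\Omega(L,L')$ and on $\Omega(L',L)$. The scalar
\[
\ind(L,P)=\sum_{Pe\in P\backslash\Omega(L,L')}w(e)
\]
does not depend on $L'$. It is non-zero if and only if $(L,P)$ is a defect pair.
\end{Lemma}

\begin{proof}
The permutation module $\Hom(L',L)$ is free by Lemma~\ref{lem:galois}\,(b). Hence the action on $\Omega(L,L')$ is free. By transposition, so is the action on $\Omega(L',L)$.

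Let $R$ be the sum of a set of orbit representatives. Then $NR=u\varepsilon'$ as morphisms $L'\to L^P$. Composing with $s$ gives $\varepsilon R=(su)\varepsilon'$, that is, $\ind(L,P)=su$. Since $s$ spans $\Hom(L^P,\one)$, the unit splits if and only if $su\neq0$.
\end{proof}

Suppose that a finite $p$-group $Q$ acts by automorphisms on connected \'etale algebras $L_1$, $L_2$, $L_3$. It then acts by conjugation on each $\Hom(L_j,L_i)$ and permutes the basis $\Omega(L_i,L_j)$. For an invariant morphism $f$, let $\Br(f)$ be the part of $f$ supported on the fixed basis elements. If $f$ and $g$ are invariant and composable, then
\begin{equation}\label{eq:brauer}
w(\Br f)=w(f),\qquad \Br(fg)=\Br\big(\Br(f)g\big).
\end{equation}
Indeed, $f-\Br f$ is a sum of relative traces from proper subgroups of $Q$, and so is its composite with $g$. Such traces are killed by $w$ and by $\Br$. In particular, \emph{an invariant morphism of non-zero weight involves a fixed basis element}.

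Fix a defect pair $(L,P)$ and put $\Omega=\Omega(L,L)$. For $Q\le P$ and homomorphisms $\psi,\varphi\colon Q\to P$, set
\[
\Omega[\psi,\varphi]=\{e\in\Omega\mid \psi(x)e=e\varphi(x)\ \text{for all }x\in Q\}.
\]
We write $i$ for the inclusion of a subgroup into $P$.

\begin{Definition}\label{def:F}
For $Q,Q'\le P$, let $\Hom_\cF(Q,Q')$ be the set of homomorphisms $\varphi\colon Q\to Q'$ with $\Omega[\varphi,i]\neq\varnothing$. We say that the elements of $\Omega[\varphi,i]$ \emph{realize} $\varphi$.
\end{Definition}

\begin{Theorem}\label{thm:saturated}
$\cF$ is a saturated fusion system on $P$.
\end{Theorem}

\begin{proof}
The morphisms of $\cF$ are injective because $P$ acts freely on the right of $\Omega$. Conjugation by $g\in P$ is realized by $g$. If $e$ realizes $\varphi$, then $e^\vee$ realizes $\varphi^{-1}\colon\varphi(Q)\to Q$. Suppose that $e$, $e'$ realize composable morphisms $\psi$, $\varphi$. Then $\psi\varphi(x)\,ee'=ee'x$, and $w(ee')\neq0$ by Proposition~\ref{prop:conv}\,(d). By \eqref{eq:brauer}, some basis element realizes $\psi\varphi$. So $\cF$ is a fusion system.

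For $\psi,\varphi\colon Q\to P$, the group $C=C_P(\psi(Q))$ acts freely on $\Omega[\psi,\varphi]$ from the left. Put
\[
\ell(\psi,\varphi)=\sum_{Ce\in C\backslash\Omega[\psi,\varphi]}w(e).
\]

\emph{Step 1: if $\Omega[\varphi,\chi]\neq\varnothing$, then $\ell(\psi,\varphi)=\ell(\psi,\chi)$.} Choose $y\in\Omega[\varphi,\chi]$. Let $R_\varphi$ and $R_\chi$ be sums of representatives of the $C$-orbits on $\Omega[\psi,\varphi]$ and $\Omega[\psi,\chi]$, and let $N_C=\sum_{g\in C}g$. The morphism $u\varepsilon=\sum_{e\in\Omega}e$ is invariant for all actions of $Q$. Its image under $\Br$ is $N_CR_\varphi$ for the pair $(\psi,\varphi)$, and $N_CR_\chi$ for the pair $(\psi,\chi)$. As $u\varepsilon y=w(y)u\varepsilon$, equation \eqref{eq:brauer} gives
\[
N_C\Br(R_\varphi y)=\Br(N_CR_\varphi y)=\Br(u\varepsilon y)=w(y)N_CR_\chi.
\]
The span of $\Omega[\psi,\chi]$ is a free $\Bbbk C$-module. So the kernel of $N_C$ on it is spanned by the elements $ge-e$ with $g\in C$, and these have weight zero. Hence $w(R_\varphi)w(y)=w(y)w(R_\chi)$. Since $w(y)\neq0$, the claim follows.

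The scalar $\ell(\varphi,\varphi)$ depends only on the subgroup $Q'=\varphi(Q)$. We denote it by $\ell(Q')$. By Step 1,
\begin{equation}\label{eq:ell}
\ell(\varphi,i)=\ell(\varphi(Q))\qquad\text{for all }\varphi\in\Hom_\cF(Q,P).
\end{equation}

\emph{Step 2: every $Q\le P$ is $\cF$-conjugate to a fully automized subgroup $Q'$ with $\ell(Q')\neq0$.} The group $Q$ acts on $P\backslash\Omega$ from the right and preserves weights. Orbits of length greater than one contribute zero to $\ind(L,P)$.

A coset $Pe$ is fixed if and only if $e$ realizes some $\varphi\colon Q\to P$. This $\varphi$ is determined by $e$, and replacing $e$ by $ge$ conjugates it by $g$. So the fixed cosets belonging to the $P$-conjugacy class of $\varphi$ correspond bijectively to $C_P(\varphi(Q))\backslash\Omega[\varphi,i]$. Using \eqref{eq:ell}, we obtain
\[
0\neq\ind(L,P)=\sum_{[\varphi]\in P\backslash\Hom_\cF(Q,P)}\ell(\varphi(Q))=\sum_{[Q']}|\Aut_\cF(Q'):\Aut_P(Q')|\,\ell(Q').
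\]
The last sum runs over the $P$-conjugacy classes of subgroups that are $\cF$-conjugate to $Q$. Any non-zero term gives a subgroup $Q'$ as required.

\emph{Step 3: if $\ell(Q')\neq0$, then $Q'$ is receptive.} Let $\varphi\colon Q\to Q'$ be an isomorphism in $\cF$, and put $C=C_P(Q')$. For $g\in N_\varphi$, choose $h\in N_P(Q')$ with $\varphi(gxg^{-1})=h\varphi(x)h^{-1}$ for all $x\in Q$. The coset $Ch$ depends only on $g$. If $e$ realizes $\varphi$, then so does $heg^{-1}$, because
\[
\varphi(x)heg^{-1}=h\varphi\big(g^{-1}xg\big)eg^{-1}=heg^{-1}x.
\]
This defines a weight-preserving action of the $p$-group $N_\varphi$ on $C\backslash\Omega[\varphi,i]$. By \eqref{eq:ell}, the total weight is $\ell(Q')\neq0$, so there is a fixed point $Ce$. For each $g\in N_\varphi$ there is then an element $\overline\varphi(g)\in P$ with $\overline\varphi(g)e=eg$, and it is unique by freeness. The map $\overline\varphi$ is a homomorphism, it extends $\varphi$, and it is realized by $e$.

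Steps 2 and 3 together say that $\cF$ is saturated.
\end{proof}

\begin{Theorem}\label{thm:unique}
Let $(L,P)$ and $(L',P')$ be defect pairs in $\cC$, with fusion systems $\cF$ and $\cF'$. There is an isomorphism $P'\to P$ which carries $\cF'$ onto $\cF$.
\end{Theorem}

\begin{proof}
The $p$-group $P'$ acts on $P\backslash\Omega(L,L')$ and preserves weights. The total weight is non-zero by Lemma~\ref{lem:index}, so there is a fixed coset $Pe$. This gives a homomorphism $\alpha\colon P'\to P$ with $\alpha(g)e=eg$. It is injective because $P'$ acts freely. By symmetry $|P|=|P'|$, so $\alpha$ is an isomorphism. Transposition gives $ge^\vee=e^\vee\alpha(g)$.

Suppose that $y$ realizes $\varphi\in\Hom_{\cF'}(Q,P')$. Then $f=eye^\vee$ has non-zero weight and satisfies $\alpha\varphi(x)f=f\alpha(x)$ for $x\in Q$. By \eqref{eq:brauer}, $\alpha\varphi\alpha^{-1}$ lies in $\cF$. The same argument with $e^\vee ye$, for $y\in\Omega$, gives the opposite inclusion.
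\end{proof}

We may therefore speak of \emph{the} defect group $P$ and \emph{the} fusion system $\cF$ of $\cC$.

\subsection{Cohomology}

We keep a defect pair $(L,P)$ with fusion system $\cF$, and put $A=L^P$. Consider the functor
\[
T\colon\ \cC\to\Rep(P),\qquad T(V)=\Hom(\one,V\otimes L).
\]
It is exact, because $T(V)\cong\Hom(L,V)$ and $L$ is projective.

Let $I^\bullet$ be the standard cochain complex of $P$ with coefficients in $L$, so that $I^n$ is a sum of $|P|^n$ copies of $L$. By Lemma~\ref{lem:galois}\,(b), $\Hom(X,I^\bullet)$ is exact in positive degrees for all projective $X$. So $I^\bullet$ is an injective resolution of $A$. Tensoring it with $V$ gives
\begin{equation}\label{eq:shapiro}
\Ext^\bullet_\cC(\one,V\otimes A)\cong H^\bullet(P,T(V)).
\end{equation}
The unit of $A$ therefore induces a split injection
\begin{equation}\label{eq:res}
\Ext^\bullet_\cC(\one,V)\hookrightarrow H^\bullet(P,T(V)).
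\end{equation}
This is the map induced by $T$, since both are morphisms of $\delta$-functors that agree in degree zero. It respects cup products, because $I^\bullet$ is a differential graded algebra resolving $A$.

\begin{Theorem}\label{thm:stable}
The map \eqref{eq:res} restricts to an isomorphism of graded algebras
\[
\Ext^\bullet_\cC(\one,\one)\cong H^\bullet(\cF,\Bbbk).
\]
\end{Theorem}

\begin{proof}
Since $u\colon\one\to A$ splits, $\Ext^\bullet_\cC(\one,\one)$ is the equalizer of the two maps
\[
\Ext^\bullet_\cC(\one,A)\rightrightarrows\Ext^\bullet_\cC(\one,A\otimes A)
\]
induced by $\ide\otimes u$ and $u\otimes\ide$. The source is $H^\bullet(P,\Bbbk)$ by \eqref{eq:shapiro}.

The complex $I^\bullet\otimes I^\bullet$ is an injective resolution of $A\otimes A$. So the target is
\[
H^\bullet\big(P\times P,\Hom(\one,L\otimes L)\big).
\]
The two maps lift to the chain maps $\ide\otimes u$ and $u\otimes\ide$ from $I^\bullet$ to $I^\bullet\otimes I^\bullet$. Hence they are the pullbacks along the two projections $P\times P\to P$, followed by the change of coefficients $1\mapsto u\otimes u$.

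By Proposition~\ref{prop:conv}\,(a) and \eqref{eq:equivariant}, $\Hom(\one,L\otimes L)$ is the permutation module on $\Omega$, and $u\otimes u$ is the sum of its basis elements. By Shapiro's lemma, a class $\eta$ lies in the equalizer if and only if its two pullbacks agree on the stabilizer of every $e\in\Omega$.

This stabilizer is $\{(\varphi_e(x),x)\mid x\in Q_e\}$, where $Q_e=\{x\in P\mid ex\in Pe\}$ and $\varphi_e\colon Q_e\to P$ is realized by $e$. The condition thus reads $\varphi_e^*\eta=\eta|_{Q_e}$. The morphisms of $\cF$ are exactly the restrictions of the $\varphi_e$, so this says that $\eta$ is $\cF$-stable.
\end{proof}

\begin{Corollary}\label{cor:fg}
The algebra $\Ext^\bullet_\cC(\one,\one)$ is finitely generated, and $\Ext^\bullet_\cC(V,W)$ is a finitely generated module over it for all $V$, $W$. Its Krull dimension is the largest rank of an elementary abelian subgroup of $P$. It is the cohomology ring of the classifying space of $\cF$.
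\end{Corollary}

\begin{proof}
By duality we may take $V=\one$. By \eqref{eq:res}, $\Ext^\bullet_\cC(\one,W)$ is a submodule of $H^\bullet(P,T(W))$. The claims now follow from Theorem~\ref{thm:stable} and the facts recalled in Appendix~\ref{app:coh}.
\end{proof}

\subsection{Unipotent objects and the Sylow core}

Call an object \emph{unipotent} if all its composition factors are $\one$. The unipotent objects form a tensor subcategory $\cU$ of $\cC$ which is closed under extensions. Let $B=\one\oplus B'$ be a connected algebra with split unit. Then $B'$ has no subobject $\one$, so it receives no non-zero morphism from a unipotent object. By duality,
\begin{equation}\label{eq:unipotent}
\Hom(V,W\otimes B)=\Hom(V,W)\qquad\text{for all }V,W\in\cU.
\end{equation}

\begin{Theorem}\label{thm:hyperfocal}
The functor $T$ restricts to a braided equivalence $\cU\simeq\Rep(P/\hyp(\cF))$.
\end{Theorem}

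\begin{proof}
The rule $x\otimes y\mapsto(\ide_{V\otimes W}\otimes m)(\ide_V\otimes y\otimes\ide_L)x$ defines a lax monoidal structure
\begin{equation}\label{eq:lax}
T(V)\otimes T(W)\to T(V\otimes W).
\end{equation}
It is braided because $L$ is commutative. The map \eqref{eq:lax} is bijective for $V=\one$. By exactness, it is bijective for all $V\in\cU$ and all $W\in\cC$. So $T|_\cU$ is a braided tensor functor.

For $V\in\cU$, equation \eqref{eq:unipotent} gives $T(V)^P=\Hom(\one,V\otimes A)=\Hom(\one,V)$. Hence $T|_\cU$ is fully faithful. It therefore identifies $\cU$ with $\Rep(P/H)$ for a normal subgroup $H$ of $P$.

We first show that $\hyp(\cF)\le H$. Let $\alpha\in\Aut_\cF(Q)$ have order prime to $p$, and let $e$ realize it. The endomorphism $e$ of $L$ acts on $T(V)$, naturally in $V$. On $T(\one)$ it acts by a scalar $\lambda$, which is non-zero by \eqref{eq:weight} and Proposition~\ref{prop:conv}\,(b),\,(d). So for $V\in\cU$, the operator $\lambda^{-1}e$ on $T(V)$ is unipotent and has $p$-power order. It conjugates the action of $x\in Q$ into that of $\alpha(x)$. Thus $x$ and $\alpha^{p^n}(x)$ act in the same way for all large $n$. We can choose such an $n$ with $\alpha^{p^n}=\alpha$. Hence $x^{-1}\alpha(x)\in H$, as claimed.

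Put $\overline P=P/\hyp(\cF)$. Since $\cU$ is closed under extensions, the map $\Ext^n_\cU(\one,\one)\to\Ext^n_\cC(\one,\one)$ is bijective for $n=1$ and injective for $n=2$. Its composite with \eqref{eq:res} is the inflation $H^n(P/H,\Bbbk)\to H^n(P,\Bbbk)$. By Theorem~\ref{thm:stable} and \eqref{eq:H1}, the inflation $H^n(P/H,\Bbbk)\to H^n(\overline P,\Bbbk)$ is therefore bijective for $n=1$ and injective for $n=2$. The five-term exact sequence now gives
\[
\Hom\big(H/\hyp(\cF),\Bbbk\big)^{P}=0.
\]
As $P$ is a $p$-group, this forces $H=\hyp(\cF)$.
\end{proof}

\begin{Corollary}\label{cor:frobenius}
For a category $\cC$ with defect group $P$ and fusion system $\cF$, the following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$(a)$] every morphism of $\cF$ is a conjugation by an element of $P$;
\item[$(b)$] $\Aut_\cF(Q)$ is a $p$-group for all $Q\le P$;
\item[$(c)$] $\cC$ is a $P$-equivariantization of a fusion category;
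\item[$(d)$] $\cC$ has a defect pair $(L_0,P)$ with $L_0^P=\one$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Clearly (a) implies (b), and (c) implies (d).

Assume (b). Then $\hyp(\cF)=1$, so $\cU\simeq\Rep(P)$. Let $L_0\in\cU$ be the regular algebra. By \eqref{eq:lax}, $T(L_0\otimes W)$ is a free $\Bbbk P$-module for every $W$. By \eqref{eq:res}, $\Ext^1_\cC(\one,L_0\otimes W)=0$. Hence the self-dual object $L_0$ is projective, which is (c).

Assume (d). The free $\Bbbk P$-module $\End(L_0)$ has the one-dimensional space of invariants $\Hom(L_0,\one)$. So $\Omega(L_0,L_0)=P$, and (a) follows from Theorem~\ref{thm:unique}.
\end{proof}

For example, condition (b) always holds if $P$ is a cyclic $2$-group. We can now relate defect pairs to the Sylow core.

\begin{Theorem}\label{thm:core}
A finite ribbon category $\cC$ has a defect pair with group $P$ if and only if its Sylow core is a $P$-equivariantization of a fusion category.
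\end{Theorem}

\begin{proof}
Let $B$ be a rigid Frobenius algebra and $(L,P)$ a defect pair in $\locmod_\cC(B)$. By Proposition~\ref{prop:local}, $L$ is connected \'etale in $\cC$ and projective in $\Rep_\cC(B)$. Hence it is projective in $\cC$. Both $\one\to B$ and $B\to L^P$ split. So $(L,P)$ is a defect pair in $\cC$, which proves one direction.

Conversely, let $(L,P)$ be a defect pair in $\cC$. We first arrange that $A=L^P$ has trivial twist. As $L$ is commutative, $\theta_L$ is an algebra automorphism, and it commutes with $P$. The ribbon axiom gives $\theta_L^\vee=\theta_L$, so $\theta_L^2=\ide$ by Proposition~\ref{prop:conv}\,(c).

If $p$ is odd, we replace $L$ by the invariants of $\theta_L$. This algebra is \'etale by Lemma~\ref{lem:galois}\,(a), and it is a summand of $L$. The group $P$ acts faithfully on it by linear independence of automorphisms. So we again have a defect pair.

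If $p=2$ and $\theta_A\neq\ide$, we apply Lemma~\ref{lem:galois}\,(b) to $A$ and the group $\langle\theta_A\rangle$. It gives $\varepsilon_Au=2su=0$, which is impossible because the unit of $A$ splits.

Now $A$ is \'etale with trivial twist and $\dim A=\varepsilon_Au\neq0$. So it is a rigid Frobenius algebra. In $\cD=\locmod_\cC(A)$, the pair $(L,P)$ is a defect pair whose invariants are the unit object. By Corollary~\ref{cor:frobenius}, $\cD$ contains $\Rep(P)$ with projective regular algebra.

Let $B$ be a Sylow algebra of $\cD$. For $V\in\Rep(P)$, the module $V\otimes B$ is an iterated extension of copies of $B$. It is therefore local, by Proposition~\ref{prop:local}\,(a). So $V\mapsto V\otimes B$ is a braided tensor functor $\Rep(P)\to\locmod_\cD(B)$. It is fully faithful by \eqref{eq:unipotent}, and it sends the regular algebra to a projective module. Since $\locmod_\cD(B)$ is the Sylow core of $\cC$, the proof is complete.
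\end{proof}

\subsection{Special cases}

Suppose that $\cC$ is a $G$-equivariantization of a fusion category, for an arbitrary finite group $G$. Let a Sylow $p$-subgroup $P$ act on $L=\Fun(G)$ by translations. Then $\Omega(L,L)=G$, all weights are $1$, and $\ind(L,P)=|G:P|$. So $(L,P)$ is a defect pair and $\cF=\cF_P(G)$.

\begin{Corollary}\label{cor:DW}
The category $\cZ(\Vect_G^\omega)$ has Sylow core $\cZ(\Vect_P)$ and fusion system $\cF_P(G)$. Moreover, $\cZ(\Vect_G^\omega)\sim\cZ(\Vect_{G'}^{\omega'})$ if and only if $G$ and $G'$ have isomorphic Sylow $p$-subgroups.
\end{Corollary}

\begin{proof}
The objects of trivial degree form a direct summand $\Rep(G)$ of $\cZ(\Vect_G^\omega)$. So $\Fun(G)$ is projective and the discussion above applies.

By \cite[Section~3.3]{HLR}, $\Fun(G/P)$ is a rigid Frobenius algebra whose category of local modules is $\cZ(\Vect_P^\omega)$. Here $\omega|_P$ is a coboundary, because $\Bbbk^\times$ is uniquely $p$-divisible. By the classification in \cite[Section~3.4]{HLR}, a rigid Frobenius algebra in $\cZ(\Vect_P)$ has vector space dimension $|N|\,|P:H|$ for subgroups $N\trianglelefteq H\le P$, and this number is prime to $p$. So the algebra is trivial, and $\cZ(\Vect_P)$ is the Sylow core. The last claim follows from Theorems~\ref{thm:sylow}\,(c) and~\ref{thm:unique}.
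\end{proof}

The next family of examples involves no ambient group.

\begin{Proposition}\label{prop:centers}
Let $\cA$ be a spherical fusion category over $\Bbbk$, and let $P$ be a $p$-group of invertible objects of $\cA$. Then $P$ acts freely on $\Irr(\cA)$. Suppose that the \emph{index}
\[
\sum_{X\in\Irr(\cA)/P}\dim(X)^2
\]
is non-zero. Then $\cZ(\cA)$ has defect group $P$. A homomorphism $\varphi\colon Q\to P$ lies in $\cF$ if and only if there is a simple object $X$ with
\[
\varphi(x)\otimes X\cong X\otimes x\qquad\text{for all }x\in Q.
\]
Moreover, $P/\hyp(\cF)$ is isomorphic to the largest $p$-quotient of the universal grading group of $\cA$.
\end{Proposition}

\begin{proof}
Let $F\colon\cZ(\cA)\to\cA$ be the forgetful functor, and let $L$ be the image of $\one$ under its right adjoint. Recall from \cite[Sections~8.8 and~9.2]{EGNO} that $L$ is a connected commutative algebra with $\Rep_{\cZ(\cA)}(L)\simeq\cA$, and that $F(L)=\bigoplus_{X\in\Irr(\cA)}X\otimes X^*$ as an algebra. The category of $L$-bimodules is that of $F(L)$-modules in $\cA$, which is semisimple. So $L$ is separable, and it is projective by \eqref{eq:proj}.

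Under the adjunction $\End(L)\cong\Hom_\cA(F(L),\one)$, convolution is dual to the coproduct of $F(L)$. Hence the primitive idempotents $e_X$ are the restrictions of $F(\varepsilon)$ to the summands $X\otimes X^*$. The normalization $m\Delta=\ide$ gives $e_X=\dim(X)\ch(X)$, where the internal character $\ch(X)$ is the pivotal evaluation on $X\otimes X^*$. In particular, $e_Xu=\dim(X)^2u$.

By \cite{Shi}, $\ch$ identifies the Grothendieck algebra of $\cA$ with $\End(L)$ under composition. An object $g\in P$ has dimension $1$, since $\Bbbk^\times$ has no $p$-torsion. So $e_g=\ch(g)$ is an algebra map $F(L)\to\one$, and it corresponds to an automorphism of $L$. Thus $\Omega(L,L)\cong\Irr(\cA)$ as $(P,P)$-bisets.

By transposition and \eqref{eq:weight}, the index in the statement equals $\ind(L,P)$. All claims but the last now follow from Lemma~\ref{lem:index} and Definition~\ref{def:F}.

Finally, half-braidings on multiples of $\one$ are the same as representations of the universal grading group. Such a representation is unipotent if and only if it factors through a $p$-group. Now apply Theorem~\ref{thm:hyperfocal}.
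\end{proof}

\begin{Example}
The Haagerup category $\mathcal H_3$ has simple objects $g$ and $g\otimes\rho$ for $g\in\mathbb Z_3$. They satisfy $g\otimes\rho\cong\rho\otimes g^{-1}$ and $\dim\rho=\zeta=(3+\sqrt{13})/2$. In the gauge of \cite[Section~5]{HL}, the $F$-matrices are orthogonal. Up to sign, their non-zero entries are $1$, $\zeta^{-1}$, $\zeta^{-1/2}$,
\[
\frac{2-\sqrt{13}}3,\qquad \frac{1+\sqrt{13}}6,\qquad\text{and the roots of}\quad y^2-\frac{5-\sqrt{13}}6\,y+\frac{2-\sqrt{13}}9.
\]
Choose a place above $3$ at which $\sqrt{13}\equiv-1$. Then $\sqrt{13}\equiv2$ modulo $9$. So all entries are integral, and $\zeta\equiv1$ is a unit. Reducing the $F$-matrices gives a spherical fusion category $\cA$ in characteristic $3$ with the same fusion rules.

The index of $P=\mathbb Z_3$ is $1+\zeta^2=2\neq0$, and $\rho$ realizes the inversion of $P$. Hence $\cZ(\cA)$ has the fusion system of the symmetric group $S_3$ at the prime $3$, and
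\[
\Ext^\bullet_{\cZ(\cA)}(\one,\one)\cong H^\bullet(S_3,\Bbbk)=\Lambda[a]\otimes\Bbbk[b],\qquad \deg a=3,\quad\deg b=4.
\]
The Frobenius--Perron dimension of $\cZ(\cA)$ is irrational, so it is not a DW category.
\end{Example}

\appendix
\section{Fusion systems}\label{appendix}

\subsection{Definitions}

We follow \cite[Part~I]{AKO}. A \emph{fusion system} $\cF$ on a finite $p$-group $P$ is a category whose objects are the subgroups of $P$ and whose morphisms are injective homomorphisms. It contains all conjugations by elements of $P$, and each of its morphisms is an isomorphism of $\cF$ followed by an inclusion. If $P\le G$, the conjugations by elements of $G$ form the fusion system $\cF_P(G)$.

Write $\Aut_P(Q)$ for the group of automorphisms of $Q$ induced by $N_P(Q)$. A subgroup $Q'$ is \emph{fully automized} if $\Aut_P(Q')$ has index prime to $p$ in $\Aut_\cF(Q')$. It is \emph{receptive} if every isomorphism $\varphi\colon Q\to Q'$ of $\cF$ extends to a morphism of $\cF$ defined on
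\[
N_\varphi=\big\{g\in N_P(Q)\mid \varphi\circ\operatorname{conj}_g\circ\varphi^{-1}\in\Aut_P(Q')\big\}.
\]
The system is \emph{saturated} if every subgroup is $\cF$-conjugate to one that is fully automized and receptive. A saturated system is \emph{exotic} if it is not of the form $\cF_P(G)$ for a finite group $G$ with Sylow subgroup $P$.

The \emph{hyperfocal subgroup} $\hyp(\cF)$ is generated by the elements $x^{-1}\alpha(x)$, where $x\in Q\le P$ and $\alpha\in\Aut_\cF(Q)$ has order prime to $p$. It is normal in $P$.

\subsection{Stable elements}\label{app:coh}

A class $\eta\in H^\bullet(P,\Bbbk)$ is \emph{$\cF$-stable} if $\varphi^*\eta=\eta|_Q$ for all $Q\le P$ and all $\varphi\in\Hom_\cF(Q,P)$. The stable classes form a subalgebra $H^\bullet(\cF,\Bbbk)$.

Let $\cF$ be saturated. By \cite[Lemma~I.7.2]{AKO}, the elements $x^{-1}\varphi(x)$, for $\varphi$ in $\cF$, generate $\hyp(\cF)[P,P]$. Therefore
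\begin{equation}\label{eq:H1}
H^1(\cF,\Bbbk)=H^1(P/\hyp(\cF),\Bbbk).
\end{equation}
The algebra $H^\bullet(\cF,\Bbbk)$ is noetherian, and $H^\bullet(P,\Bbbk)$ is a finitely generated module over it \cite[Section~5]{BLO}. The system $\cF$ has a unique centric linking system \cite{Che}, and hence a $p$-complete classifying space. The cohomology of this space is $H^\bullet(\cF,\Bbbk)$ \cite[Theorem~5.8]{BLO}.

Finally, $H^\bullet(P,V)$ is finitely generated over $H^\bullet(P,\Bbbk)$ for every finite-dimensional module $V$, by the Evens--Venkov theorem. By a theorem of Quillen, the Krull dimension of $H^\bullet(P,\Bbbk)$ is the largest rank of an elementary abelian subgroup. See \cite{Eve} for both results.

\begin{thebibliography}{99}\small\itemsep=0pt

\bibitem{AKO} M.~Aschbacher, R.~Kessar, B.~Oliver, \emph{Fusion systems in algebra and topology}, Cambridge University Press, 2011.

\bibitem{BG} L.~Barker, M.~Gelvin, Conjectural invariance with respect to the fusion system of an almost-source algebra, arXiv:2103.02426.

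\bibitem{BD} M.~Bischoff, A.~Davydov, Hopf algebra actions in tensor categories, \emph{Transform. Groups} \textbf{26} (2021), 69--80.

\bibitem{BLO} C.~Broto, R.~Levi, B.~Oliver, The homotopy theory of fusion systems, \emph{J.~Amer. Math. Soc.} \textbf{16} (2003), 779--856.

\bibitem{CE} H.~Cartan, S.~Eilenberg, \emph{Homological algebra}, Princeton University Press, 1956.

\bibitem{Che} A.~Chermak, Fusion systems and localities, \emph{Acta Math.} \textbf{211} (2013), 47--139.

\bibitem{CSZ} K.~Coulembier, M.~Stroi\'nski, D.~Tubbenhauer, Simple algebras and exact module categories, arXiv:2501.06629.

\bibitem{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych, V.~Ostrik, The Witt group of non-degenerate braided fusion categories, \emph{J.~Reine Angew. Math.} \textbf{677} (2013), 135--177.

\bibitem{DS} A.~Davydov, D.~Simmons, On Lagrangian algebras in group-theoretical braided fusion categories, \emph{J.~Algebra} \textbf{471} (2017), 149--175.

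\bibitem{DeS} T.~D.~D\'ecoppet, M.~Stroi\'nski, Finite pre-tensor categories that are Morita equivalent to finite tensor categories, arXiv:2604.10753.

\bibitem{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik, \emph{Tensor categories}, American Mathematical Society, 2015.

\bibitem{EO} P.~Etingof, V.~Ostrik, Finite tensor categories, \emph{Mosc. Math.~J.} \textbf{4} (2004), 627--654.

\bibitem{Eve} L.~Evens, \emph{The cohomology of groups}, Oxford University Press, 1991.

\bibitem{FFRS} J.~Fr\"ohlich, J.~Fuchs, I.~Runkel, C.~Schweigert, Correspondences of ribbon categories, \emph{Adv. Math.} \textbf{199} (2006), 192--329.

\bibitem{FRS} J.~Fuchs, I.~Runkel, C.~Schweigert, TFT construction of RCFT correlators I: Partition functions, \emph{Nuclear Phys.~B} \textbf{646} (2002), 353--497.

\bibitem{HLR} S.~Hannah, R.~Laugwitz, A.~Ros Camacho, Frobenius monoidal functors of Dijkgraaf--Witten categories and rigid Frobenius algebras, \emph{SIGMA} \textbf{19} (2023), 075, arXiv:2303.04493.

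\bibitem{HL} T.-C.~Huang, Y.-H.~Lin, The $F$-symbols for transparent Haagerup--Izumi fusion categories with $G=\mathbb Z_{2n+1}$, arXiv:2007.00670.

\bibitem{KO} A.~Kirillov Jr., V.~Ostrik, On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories, \emph{Adv. Math.} \textbf{171} (2002), 183--227.

\bibitem{LW} R.~Laugwitz, C.~Walton, Constructing non-semisimple modular categories with local modules, \emph{Comm. Math. Phys.} \textbf{403} (2023), 1363--1409.

\bibitem{OU} V.~Ostrik, A.~Utiralova, A non-semisimple Witt class, arXiv:2602.10519.

\bibitem{Pui} L.~Puig, Frobenius categories, \emph{J.~Algebra} \textbf{303} (2006), 309--357.

\bibitem{RS} K.~Ragnarsson, R.~Stancu, Saturated fusion systems as idempotents in the double Burnside ring, \emph{Geom. Topol.} \textbf{17} (2013), 839--904.

\bibitem{Shi} K.~Shimizu, The monoidal center and the character algebra, \emph{J.~Pure Appl. Algebra} \textbf{221} (2017), 2338--2371.

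\bibitem{SY} K.~Shimizu, H.~Yadav, Transparent subalgebras and local module categories, arXiv:2608.19153.

\bibitem{Tat} J.~Tate, Nilpotent quotient groups, \emph{Topology} \textbf{3} (1964), suppl.~1, 109--111.

\bibitem{YWZ} H.~Yadav, X.~Wang, Q.~Zhang, Quadratic elements and Witt classes of rank-one modular tensor categories, arXiv:2612.04962.

\end{thebibliography}

\end{document}
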